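\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title[The Landau equation with specular reflection]{A short proof of global stability for the Landau equation with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

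\begin{abstract}
Guo, Hwang, Jang and Ouyang proved that the Maxwellian is globally stable for the \textit{Landau equation} with Coulomb interaction in a smooth bounded domain with \textit{specular reflection}. We give a short proof of their theorem, including uniqueness, positivity, decay, and the H\"older and velocity gradient bounds. The solution is the fixed point of a contraction on a small ball of $L^\infty$. On this ball the diffusion matrix is a small bounded perturbation of a fixed smooth matrix. Hence all the regularity follows from a Neumann series around the \textit{Kolmogorov operator} with constant coefficients. No De Giorgi iteration, trace theory, approximate equation or elliptic boundary value problem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distribution $F(t,x,v)$ of charged particles undergoing Coulomb collisions in a container $\Omega\subset\R^3$ obeys the \textit{Landau equation}
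\begin{equation}\label{landau}
YF=Q(F,F),\qquad Y:=\partial_t+v\cdot\nabla_x .
\end{equation}
The symbols $\nabla$, $D^2$, $\Delta$ and $*$ act on the velocity unless another variable is indicated. Put
\[
\phi(z)=\frac1{|z|}\Big(\Id-\frac{z\otimes z}{|z|^2}\Big),\qquad \sigma_G=\phi*G .
\]
Then $\phi\ge0$, $\phi(z)z=0$, $\nabla\cdot\phi=-2z/|z|^3$ and $\nabla\cdot\nabla\cdot\phi=-8\pi\delta_0$. The \textit{collision operator} is
\[
Q(G,F)=\nabla\cdot\big(\sigma_G\nabla F-F\,\nabla\cdot\sigma_G\big)=\sigma_G:D^2F+8\pi GF .
\]

\subsection{Earlier work on well-posedness}
The following results near a Maxwellian are closest to this paper.
\begin{itemize}
\item (Periodic box) Guo \cite{G02} constructed global smooth solutions, and Strain and Guo \cite{SG} proved their decay. Kim, Guo and Hwang \cite{KGH} required smallness only in a weighted $L^\infty$ norm. They pass from $L^2$ to $L^\infty$ and to $C^{0,\alpha}$ by De Giorgi's method \cite{GIMV}, and then to a gradient bound by $S_p$ estimates for H\"older coefficients.
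\item (Specular reflection) The theorem reproved here is due to Guo, Hwang, Jang and Ouyang \cite{GHJO}, who carried the scheme of \cite{KGH} to bounded domains by a mirror extension. Dong, Guo and Ouyang \cite{DGO} treated the Vlasov--Poisson--Landau system and found that $L^2$ and $S_p$ estimates suffice without De Giorgi's method. Theirs is the earlier argument closest to ours. The linear theory underlying both papers is due to Dong, Guo and Yastrzhembskiy \cite{DGY}. It uses a discretized diffusion, vanishing viscosity and $S_p$ estimates with variable coefficients. It assumes that the frozen perturbation $g$ satisfies the boundary condition and that $g$ and $\nabla g$ are H\"older continuous.
\item (Other boundary laws) Carrapatoso and Mischler \cite{CM} proved existence and constructive decay, without uniqueness, for all Maxwell conditions, the specular one included. Ouyang and Wu \cite{OW} proved well-posedness for in-flow and for diffuse reflection.
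\end{itemize}

\subsection{Boundary condition, linearization and conservation laws}
Let $\Omega$ be bounded, connected and smooth, with outward unit normal $n_x$, and let $\cO=\Omega\times\R^3$. We call a function $u$ \textit{specular} if
\begin{equation}\label{spec}
u(t,x,v)=u(t,x,R_xv)\quad\text{for }x\in\partial\Omega,\qquad R_xv=v-2(n_x\cdot v)n_x .
\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $m=\sqrt\mu$ and $\sigma=\sigma_\mu$. For $F=\mu+mf$, equation \eqref{landau} becomes
\begin{equation}\label{nonlin}
Yf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(g,f)=m^{-1}Q(mg,mf)$ and $Lf=-\Gamma(m,f)-\Gamma(f,m)$.

Let $\mathcal R$ be the space of rigid fields $\mathsf r(x)=\omega\times x+\mathsf r_0$ that are tangent to $\partial\Omega$. Such a field vanishes at the centroid of $\Omega$, because $\int_\Omega\mathsf r=\int_{\partial\Omega}x\,(\mathsf r\cdot n_x)=0$. So $\mathcal R$ consists of the rotational symmetries of $\Omega$. As in \cite{GHJO}, the perturbation carries no mass, energy or conserved angular momentum:
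\begin{equation}\label{cons}
\int_\cO f_0\,m=\int_\cO f_0\,|v|^2m=\int_\cO f_0\,(\mathsf r\cdot v)\,m=0\qquad(\mathsf r\in\mathcal R).
\end{equation}

\subsection{Main theorem and strategy}
The norms and the notion of weak solution are given in Section \ref{sec:not}. With the drift $b_g$ of \eqref{coef} below, put
\begin{equation}\label{f0t}
f_{0t}=-v\cdot\nabla_xf_0+\nabla\cdot(\sigma_{\mu+mf_0}\nabla f_0)+b_{f_0}\cdot\nabla f_0 .
\end{equation}

\begin{theorem}[Main theorem]\label{main}
There are $\vartheta'$ and $\eps_0>0$ with the following property. Suppose that $f_0$ satisfies \eqref{cons} and
\[
\|f_0\|_{\infty,\vartheta'}\le\eps_0,\qquad \|f_{0t}\|_{\infty,\vartheta'}+\|\nabla f_0\|_{\infty,\vartheta'}<\infty .
\]
\begin{itemize}
\item (Existence and uniqueness) Problem \eqref{spec}, \eqref{nonlin} has exactly one global weak solution $f$.
\item (Positivity) If $\mu+mf_0\ge0$, then $\mu+mf(t)\ge0$ for all $t\ge0$.
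\item (Decay) For all $\vartheta\ge0$, $\vartheta_0\in\mathbb N$ and $t\ge0$, with $l_0=\vartheta_0+\vartheta'$,
\begin{align*}
\mathcal E_\vartheta(f(t))&\le C_\vartheta\,\mathcal E_\vartheta(0),\\
\|f(t)\|_{2,\vartheta}&\le C_{\vartheta,\vartheta_0}\,\mathcal E_{\vartheta+\vartheta_0/2}(0)^{1/2}(1+t/\vartheta_0)^{-\vartheta_0/2},\\
\|f(t)\|_{\infty,\vartheta}&\le C_{\vartheta,\vartheta_0}(1+t)^{-\vartheta_0}\|f_0\|_{\infty,\vartheta+l_0}.
\end{align*}
\item (H\"older and gradient bounds) The solution satisfies \eqref{spec} pointwise, and
\[
\|f\|_{C^{0,1/3}((0,\infty)\times\cO)}+\|\nabla f\|_{L^\infty((0,\infty)\times\cO)}\le C\big(\|f_{0t}\|_{\infty,\vartheta'}+\|f_0\|_{\infty,\vartheta'}\big).
\]
\end{itemize}
\end{theorem}

This is the main theorem of \cite{GHJO}; the two sets of conventions are compared in Remark \ref{rem}. It is slightly sharper, in that $\eps_0$ does not depend on $\vartheta$, the H\"older exponent is explicit, and $\nabla f_0$ does not enter the last bound.

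The proof rests on two observations about the linear problem whose coefficients are frozen at a function $g$.

The first is that \emph{smallness of $g$ can replace its continuity}. Since $\phi\ge0$, the bound $|g|\le\eps$ gives
\[
(1-C\eps)\sigma\le\sigma_{\mu+mg}\le(1+C\eps)\sigma .
\]
This inequality survives the mirror extension whether or not $g$ is continuous or specular. Locally, the equation is therefore a small bounded perturbation of Kolmogorov's, and a Neumann series inverts it. The resulting estimate (Proposition \ref{reg}) gives the $L^\infty$, H\"older and gradient bounds at once. It also supplies the compactness needed for the $L^2$ decay.

The second is that \emph{no weight on $g$ is needed}. We may then lose any fixed power of $|v|$, so crude Euclidean cutoffs are enough. All bounds of the theorem hold uniformly for $g$ in a ball of $L^\infty$, and the map $g\mapsto f$ is a contraction of this ball for an $L^2$ metric.

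Beyond textbook analysis we quote three results, each stated where it is used: the linearized $H$-theorem, the representation theorem of J.-L.~Lions, and the $L^p$ estimate for $Y-\Delta$ on the whole space.

Several ideas are borrowed.
\begin{itemize}
\item The mirror extension is from \cite{GHJO}, and its weak form follows \cite{DGY}; see also \cite{Sil}.
\item The projection in \eqref{lin} is from \cite{CM}.
\item The extension of $f$ by $f_0$ to negative times, and the $L^2$ estimate for differences, are from \cite{KGH}.
\item Coercivity by contradiction is from \cite{G02,G10}. It makes our constants non-constructive, unlike those of \cite{CM}. Trading weights for decay follows \cite{SG}.
\item Degond \cite{Deg} applied Lions' theorem to kinetic equations. Perturbing $L^p$ estimates by small measurable coefficients is classical for elliptic equations, see \cite{Mey}.
\end{itemize}

\subsection{Notations, function spaces and weak solutions}\label{sec:not}
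Let $w=(1+|v|^2)^{1/2}$. For functions of $v$ we set
\[
|f|_{p,\vartheta}=\|w^\vartheta f\|_{L^p(\R^3)},\qquad
|f|^2_{\sigma,\vartheta}=\int_{\R^3}w^{2\vartheta}\big(\sigma\nabla f\cdot\nabla f+w^{-1}f^2\big)\,dv .
\]
Double bars denote the same norms over $\cO$, and a zero weight is omitted. The pairings on $\R^3$ and on $\cO$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. Matrices carry the operator norm. We put
\[
\mathcal E_\vartheta(f(t))=\|f(t)\|_{2,\vartheta}^2+\int_0^t\|f(s)\|_{\sigma,\vartheta}^2\,ds,\qquad \mathcal E_\vartheta(0)=\|f_0\|_{2,\vartheta}^2 .
\]
Let $V$ be the Hilbert space with norm $(\|f\|_2^2+\|f\|_\sigma^2)^{1/2}$. Its dual $V'$ consists of the distributions $h_0+\nabla\cdot(\sigma^{1/2}h)$ with $h_0,h\in L^2(\cO)$.

\begin{definition}
Let $J$ be a bounded open interval. A \emph{test function} is a specular $\varphi\in C_c^\infty(J\times\bar\Omega\times\R^3)$. The space $\cW(J)$ consists of the $u\in L^2(J;V)$ such that the distribution $Yu$ belongs to $L^2(J;V')$ and
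\begin{equation}\label{weak}
-\int_J(u,Y\varphi)\,dt=\int_J(Yu,\varphi)\,dt\qquad\text{for every test function }\varphi .
\end{equation}
\end{definition}

The boundary condition is contained in \eqref{weak}. Lemma \ref{chain} will show that $\cW(J)\subset C(\bar J;L^2(\cO))$, so initial values make sense.

\begin{definition}\label{defsol}
A \emph{global weak solution} is a function $f$ that lies in $\cW(0,T)\cap L^\infty((0,T)\times\cO)$ for every $T$, satisfies \eqref{nonlin}, and has $\sigma_{\mu+mf}\ge0$.
\end{definition}

\begin{remark}\label{rem}
(i) The condition $\sigma_{\mu+mf}\ge0$ says that the equation is not backward parabolic. It holds if $\mu+mf\ge0$, and also if $\|f\|_\infty$ is small. The uniqueness in \cite{GHJO} is obtained from the argument of \cite{KGH}, which compares small bounded solutions of finite $\sigma$-norm. Our class contains these.

(ii) We read \eqref{f0t} against specular test functions, as in \eqref{weak}. If $f_0$ is continuous up to the boundary and specular, this is the same as reading it in the sense of distributions. Indeed, cutting $\varphi$ off near $\partial\Omega$ produces in the limit only the term $\int_{\partial\Omega\times\R^3}f_0\varphi\,v\cdot n_x=0$. Both properties of $f_0$ are necessary for the last conclusion of the theorem.

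(iii) The drift printed in the definition of $f_{0t}$ in \cite{GHJO} equals $b_{f_0}-\frac12\sigma_{mf_0}v$ in our normalization of $\mu$. We use only the bound \eqref{bounds} for the drift in \eqref{f0t}. It holds for both choices, so the proof covers both.

(iv) The norms of \cite{GHJO} have $1+|v|$ for $w$ and $\sigma v\cdot v\le Cw^{-1}$ for $w^{-1}$, so our estimates imply theirs. The constant $C_\vartheta$ is written there as $C2^{2\vartheta}$, with $C$ chosen after $\vartheta$ in their $L^2$ decay theorem.
\end{remark}

\subsection{Reformulation}
From $\nabla m=-vm/2$ we obtain
\begin{equation}\label{coef}
\begin{gathered}
\Gamma(g,f)=\nabla\cdot(\sigma_{mg}\nabla f)+b_g\cdot\nabla f+c_gf,\\
b_g=-\sigma_{mg}v-\nabla\cdot\sigma_{mg},\qquad c_g=\tfrac14\sigma_{mg}v\cdot v-\tfrac12\tr\sigma_{mg}+8\pi mg,\\
\Gamma(f,m)=m\,\sigma_{mf}:(v\otimes v-\Id)+8\pi\mu f .
\end{gathered}
\end{equation}
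Since $\phi(z)z=0$, we have $\nabla\cdot\sigma=-\sigma v$. Taking the divergence gives $\tr\sigma=\sigma v\cdot v+8\pi\mu$. Hence
\[
b_m=0,\qquad c_m=-\tfrac14\sigma v\cdot v+4\pi\mu .
\]

Let $P$ be the orthogonal projection of $L^2(\R^3)$ onto the span of $m$, $v_im$ and $|v|^2m$. It is bounded for $|\cdot|_\sigma$. The classical \textit{linearized $H$-theorem} (see \cite{G02}) states that $L$ is symmetric, that $LP=0$, and that for $|f|_\sigma<\infty$
\begin{equation}\label{H}
\langle Lf,f\rangle\ge0,\quad\text{with equality only if }f=Pf .
\end{equation}

For a given bounded $g$, we write $G=\mu+mg$ and study the linear equation
\begin{equation}\label{lin}
Yf=-Lf+(I-P)\Gamma(g,f)=A_gf+K_gf,
\end{equation}
where
\begin{align*}
A_gf&=\Gamma(m+g,f)=\nabla\cdot(\sigma_G\nabla f)+b_g\cdot\nabla f+(c_m+c_g)f,\\
K_gf&=\Gamma(f,m)-P\Gamma(g,f).
\end{align*}
The factor $I-P$ has no effect when $g=f$. For $g\ne f$ it is needed to preserve \eqref{cons}. The nonlocal term $K_gf$ will be bounded by
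\[
\cN f=m^{1/2}\big(|f|+|m^{1/2}f|_2\big).
\]
By H\"older's inequality,
\begin{equation}\label{N}
|\cN f|_{p,\ell}\le C_{\ell,\ell'}|f|_{p,\ell'}\qquad(2\le p\le\infty,\ \ \ell,\ell'\in\R).
\end{equation}

\begin{lemma}[Coefficients]\label{lemcoef}
Let $\kappa=|g|_\infty$.

\textup{(a)} The eigenvalues of $\sigma(v)$ are comparable to $w^{-3}$ in the direction of $v$ and to $w^{-1}$ on $v^\perp$. In particular $c_m\le-4\nu w^{-1}+C\mu$ for some $\nu\in(0,\frac14]$.

\textup{(b)} We have
\begin{equation}\label{bounds}
|\sigma^{-1/2}\sigma_{mg}\sigma^{-1/2}|+w^2|\nabla\sigma_{mg}|+w^{1/2}|\sigma^{-1/2}b_g|+w|c_g|+w|\nabla\cdot b_g|\le C\kappa .
\end{equation}
Consequently $|\langle\Gamma(g,f),h\rangle|\le C\kappa|f|_\sigma|h|_\sigma$.

\textup{(c)} $|K_gf|\le C(1+\kappa)\cN f$ pointwise, and $P\Gamma(f,f)=0$ for bounded $f$.

\textup{(d)} $|\langle\Gamma(d,f),h\rangle|\le C|d|_{2,-2}\big(|f|_{\infty,5}+|\nabla f|_{\infty,5}\big)|h|_\sigma$.
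\end{lemma}

\begin{proof}
(a) The matrix $\sigma$ is continuous and positive definite, and $\sigma(Ov)=O\sigma(v)O^T$ for orthogonal $O$. So it acts as a scalar on $\R v$ and on $v^\perp$. As $|v|\to\infty$,
\[
|v|\tr\sigma\to2,\qquad |v|\,\sigma v\cdot v=|v|\int\phi(v-v_*)v_*\cdot v_*\,\mu(v_*)\,dv_*\to2 .
\]

(b) Since $\phi\ge0$, we have $\pm\sigma_{mg}\le\kappa\sigma_m$. The matrix $\sigma_m(v)$ is a multiple of $\sigma(v/\sqrt2)$, so $\sigma_m\le C\sigma$ by (a). This bounds the first term, and $|\nabla\phi|\le C|z|^{-2}$ bounds the second. The other three follow from these two, from $|\sigma^{1/2}v|\le Cw^{-1/2}$ and $|\sigma^{-1/2}|\le Cw^{3/2}$, and from
\[
\nabla\cdot b_g=-(\nabla\cdot\sigma_{mg})\cdot v-\tr\sigma_{mg}+8\pi mg .
\]

(c) By Cauchy--Schwarz, $|\sigma_{mf}|\le Cw^{-1}|m^{1/2}f|_2$. This bounds $\Gamma(f,m)$. For $q\in\{1,v_i,|v|^2\}$, integration by parts gives
\[
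\langle\Gamma(g,f),mq\rangle=\int mf\,\big(\sigma_{mg}:D^2q+2(\nabla\cdot\sigma_{mg})\cdot\nabla q\big)\,dv ,
\]
which is at most $C\kappa|m^{1/2}f|_2$ in absolute value. For $g=f$ it is a double integral in $(v,v_*)$. With $z=v-v_*$, the kernels are $0$, $-4z_i/|z|^3$ and $4/|z|-8z\cdot v/|z|^3$. Each is odd under $v\leftrightarrow v_*$, so the integral vanishes.

(d) As in (c), $|\sigma_{md}|\le Cw^{-1}|d|_{2,-2}$. Since $\nabla\cdot\phi\in L^1+L^2$, Young's inequality gives $|\nabla\cdot\sigma_{md}|_2\le C|d|_{2,-2}$. Thus $\sigma_{md}$, $b_d$ and $c_d$ have $|\cdot|_{2,-3}$ norms at most $C|d|_{2,-2}$. Now use \eqref{coef} and $|h|_{2,-2}+|\nabla h|_{2,-2}\le C|h|_\sigma$.
\end{proof}

From now on $\eps>0$ is a small constant depending only on $\Omega$. It will be decreased finitely many times. To begin with, we require that $\|g\|_\infty\le\eps$ imply $\frac12\sigma\le\sigma_G\le\frac32\sigma$ and $|\sigma^{-1/2}b_g|\le1$.

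\section{Mirror extension and energy identities}

\subsection{Extension across the boundary}
Let $\eta(y_1,y_2)$ parametrize a piece of $\partial\Omega$. Let $R=\mathrm{diag}(1,1,-1)$, and let $\cU\subset\R^3$ be a small ball centered at $0$. For $y\in\cU$ define
\[
\psi(y)=\eta(y_1,y_2)-|y_3|\,n_{\eta(y_1,y_2)},\qquad M=D\psi,\qquad \Pi(y,\xi)=(\psi(y),M(y)\xi).
\]
The map $\psi$ folds $\cU$ onto a neighborhood in $\bar\Omega$ of a boundary point. It is a diffeomorphism on each closed half of $\cU$, and $\Pi(Ry,R\xi)=\Pi(y,\xi)$ for $y_3\ne0$. On $\{y_3=0\}$ the first two columns of $M$ are tangent and the third is normal. So the limits $M_\pm$ from the two sides satisfy
\begin{equation}\label{M}
M_-=M_+R=R_xM_+ .
\end{equation}
We write $\bar u=u\circ\Pi$, and $Y=\partial_t+\xi\cdot\nabla_y$ in the new variables. For $y_3\ne0$ and smooth $u$, the chain rule gives
\[
\overline{Yu}=Y\bar u+X\cdot\nabla\bar u,\qquad X=-M^{-1}D_y^2\psi(\xi,\xi),\qquad |X|\le C|\xi|^2 .
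\]
Near an interior point we take $\psi$ to be a translation, so that $M=\Id$ and $X=0$. We fix finitely many such charts for which the sets $\psi(\frac14\cU)$ cover $\bar\Omega$.

\begin{lemma}[Mirror extension]\label{mirror}
Let $u\in\cW(J)$ and $Yu=h_0+\nabla\cdot h$, with $h_0$ and $h$ square integrable over bounded sets. Then, as distributions on $J\times\cU\times\R^3$,
\[
Y\bar u+X\cdot\nabla\bar u=\bar h_0+\nabla\cdot(M^{-1}\bar h).
\]
\end{lemma}

\begin{proof}
Only boundary charts need a proof. Given $\zeta\in C_c^\infty(J\times\cU\times\R^3)$, set
\[
\zeta^s(t,y,\xi)=\zeta(t,y,\xi)+\zeta(t,Ry,R\xi).
\]
Define $\varphi$ by $(\det M)^2\bar\varphi=\zeta^s$ on $\{y_3\ge0\}$, and by zero outside the chart. By \eqref{M}, $\varphi$ is a test function. Free transport preserves the measure $dx\,dv=(\det M)^2dy\,d\xi$, so
\[
(\det M)^2\,\overline{Y\varphi}=Y\zeta^s+\nabla\cdot(X\zeta^s).
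\]
Thus \eqref{weak} reads
\[
-\int_{y_3>0}\bar u\,\big(Y\zeta^s+\nabla\cdot(X\zeta^s)\big)=\int_{y_3>0}\big(\bar h_0\,\zeta^s-M^{-1}\bar h\cdot\nabla\zeta^s\big).
\]
Under $(y,\xi)\mapsto(Ry,R\xi)$, the functions $\bar u$ and $\bar h_0$ are invariant, while the vectors $X$ and $M^{-1}\bar h$ are multiplied by $R$. Hence the second summand of $\zeta^s$ contributes exactly the integrals over $\{y_3<0\}$ with $\zeta$ in place of $\zeta^s$.
\end{proof}

\subsection{Energy identities}
Let $W(v)$ be smooth and radial, with $W$ and $\nabla W$ bounded. Multiplication by $W$ preserves $\cW(J)$ and commutes with $Y$. We use this without further mention.

\begin{lemma}[Chain rule]\label{chain}
If $u\in\cW(J)$, then $u\in C(\bar J;L^2(\cO))$. The functions $\|u\|_2^2$ and $\|u_+\|_2^2$ are absolutely continuous, with
\[
\frac d{dt}\|u\|_2^2=2(Yu,u),\qquad \frac d{dt}\|u_+\|_2^2=2(Yu,u_+).
\]
The same holds for $\Omega=\R^3$ with $V=L^2_xH^1_v$.
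\end{lemma}

\begin{proof}
We first approximate $u$, in the norm $\|u\|_{L^2V}+\|Yu\|_{L^2V'}$, by specular functions in $C_c^\infty(\bar J\times\bar\Omega\times\R^3)$. The cutoffs $\chi(|v|/k)$ converge strongly to the identity on $V$ and on $V'$. So we may assume that $u$ has bounded support in $v$. By a partition of unity in $(t,x)$, we may also assume that $u$ is supported in one chart and vanishes near one end of $J$. Then $\bar u\in L^2_{t,y}H^1_\xi$, and $Y\bar u\in L^2_{t,y}H^{-1}_\xi$ by Lemma \ref{mirror}.

Mollify $\bar u$ in $(t,y)$, with a kernel that is one-sided in $t$ and even in $y_3$. This commutes with $Y$ and with $\nabla$. The result has $\partial_t$ and $\nabla_y$ derivatives in $L^2_{t,y}H^1_\xi$. Therefore a second mollification, radial in $\xi$, also converges in the required norm. Both operations preserve the invariance under $(R,R)$. By \eqref{M}, the restrictions to $\{y_3\ge0\}$ define the desired specular approximations.

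For a smooth specular $u$ and $\beta(u)=u^2$ or $u_+^2$,
\[
\int_\cO v\cdot\nabla_x\beta(u)=\int_{\partial\Omega\times\R^3}\beta(u)\,v\cdot n_x=0 ,
\]
so both identities hold. The first one, applied to differences, shows that the approximations converge in $C(\bar J;L^2)$. Since $u\mapsto u_+$ is continuous on $L^2(J;V)$, both identities pass to the limit. For $\Omega=\R^3$, cut off in $v$, then in $x$, and mollify in the same way.
\end{proof}

It follows from \eqref{weak} that, for specular $\varphi\in C_c^\infty(\bar J\times\bar\Omega\times\R^3)$,
\begin{equation}\label{pair}
\frac d{dt}(u,\varphi)=(Yu,\varphi)+(u,Y\varphi).
\end{equation}
In particular, elements of $\cW$ on two adjacent intervals that agree at the common endpoint form an element of $\cW$ on the union.

\section{Well-posedness for the linearized Landau equation}

\subsection{Existence and uniqueness}

\begin{lemma}[Weighted G\aa rding inequality]\label{gard}
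Let $\|g\|_\infty\le\eps$, $\ell\ge0$, $k\ge1$ and $W=(w^{-2}+k^{-2})^{-\ell/2}$. For $f\in V$,
\[
(A_gf+K_gf,W^2f)\le-\nu\int_\cO W^2\big(\sigma\nabla f\cdot\nabla f+w^{-1}f^2\big)+C_\ell\|f\|_{2,-1}^2 .
\]
Here $\eps$ and $\nu$ do not depend on $\ell$ or $k$, and $C_\ell$ does not depend on $k$.
\end{lemma}

\begin{proof}
We have $W\le w^\ell$ and $|\nabla W|\le\ell W/w$. Since $\nabla W$ is parallel to $v$, Lemma \ref{lemcoef}(a) gives $|\sigma^{1/2}\nabla W|\le C\ell w^{-5/2}W$. By \eqref{bounds} and Young's inequality,
\begin{align*}
(A_gf,W^2f)&=-\int W^2\sigma_G\nabla f\cdot\nabla f-2\int Wf\,\sigma_G\nabla W\cdot\nabla f\\
&\qquad+\int W^2f\,b_g\cdot\nabla f+\int(c_m+c_g)W^2f^2\\
&\le-\frac14\int W^2\sigma\nabla f\cdot\nabla f+\int\big(c_m+C\eps w^{-1}+C\ell^2w^{-5}\big)W^2f^2 .
\end{align*}
Take $C\eps\le\nu$. Then the last bracket is at most $-\nu w^{-1}$ outside a ball that depends only on $\ell$. The integral over that ball is at most $C_\ell\|f\|_{2,-1}^2$. So is $(K_gf,W^2f)$, by Lemma \ref{lemcoef}(c) and \eqref{N}.
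\end{proof}

\begin{proposition}\label{exist}
Let $\|g\|_{L^\infty((0,\infty)\times\cO)}\le\eps$ and $f_0\in L^2(\cO)$. Then \eqref{lin} has a unique solution with $f(0)=f_0$ that lies in $\cW(0,T)$ for every $T$. If $f_0$ satisfies \eqref{cons}, so does $f(t)$ for every $t$.
\end{proposition}

\begin{proof}
Lions' theorem \cite[Chapter III]{Lions} reads as follows. Let $\mathcal C$ be a pre-Hilbert space continuously included in a Hilbert space $H$. Let $E$ be a bilinear form on $H\times\mathcal C$, continuous in its first argument, with $E(\varphi,\varphi)\ge c\|\varphi\|_{\mathcal C}^2$. Then every continuous linear form on $\mathcal C$ equals $E(u,\cdot)$ for some $u\in H$.

Take $H=L^2(0,\infty;V)$. Let $\mathcal C$ be the space of specular $\varphi\in C_c^\infty([0,\infty)\times\bar\Omega\times\R^3)$, with $\|\varphi\|_{\mathcal C}^2=\|\varphi\|_H^2+\|\varphi(0)\|_2^2$. Put
\[
E(u,\varphi)=\int_0^\infty\big\{-(u,Y\varphi)+\lambda(u,\varphi)-(A_gu+K_gu,\varphi)\big\}\,dt .
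\]
For $u=\varphi$ the first term integrates to $\frac12\|\varphi(0)\|_2^2$. So $E$ is coercive for large $\lambda$, by Lemma \ref{gard} with $\ell=0$. Let $u$ represent the form $\varphi\mapsto(f_0,\varphi(0))$. Then $f=e^{\lambda t}u$ solves \eqref{lin}, and $f(0)=f_0$ by \eqref{pair}. Uniqueness follows from Lemmas \ref{chain} and \ref{gard} and Gr\"onwall's inequality.

Each $\zeta\in\{m,\,|v|^2m,\,(\mathsf r\cdot v)m\}$ is specular and satisfies $Y\zeta=0$ and $P\zeta=\zeta$. Use $\chi(|v|/k)\zeta$ in \eqref{pair} and let $k\to\infty$. This gives
\[
\frac d{dt}(f,\zeta)=\big(-Lf+(I-P)\Gamma(g,f),\zeta\big)=0 .\qedhere
\]
\end{proof}

\subsection{Maximum principle}
The next lemma does not require $g$ to be small.

\begin{lemma}\label{max}
Let $|g|\le\kappa$ and $\sigma_G\ge0$ on $(0,T)\times\cO$, and let $f\in\cW(0,T)$.

\textup{(a)} If $Yf=A_gf$ and $f(0)\le0$, then $f\le0$.

\textup{(b)} If $f$ solves \eqref{lin} and $\ell\ge2$, then $\|f(t)\|_{\infty,\ell}\le e^{\lambda t}\|f(0)\|_{\infty,\ell}$, where $\lambda=\lambda(\kappa,\ell)$.
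\end{lemma}

\begin{proof}
For $u\in V$, integrating the drift term by parts and using \eqref{bounds}, we get
\begin{equation}\label{plus}
(A_gu,u_+)=-\int\sigma_G\nabla u_+\cdot\nabla u_++\int\big(c_m+c_g-\tfrac12\nabla\cdot b_g\big)u_+^2\le C\|u_+\|_2^2 .
\end{equation}
Part (a) follows from Lemma \ref{chain} and Gr\"onwall's inequality.

For (b), let $\Psi=e^{\lambda t}w^{-\ell}\|f(0)\|_{\infty,\ell}$, which lies in $\cW(0,T)$. By \eqref{bounds} and \eqref{N}, $|A_g\Psi|+\cN\Psi\le C\Psi$. Put $u^\pm=\pm f-\Psi$ and
\[
u=(|f|-\Psi)_+=(u^+)_++(u^-)_+ .
\]
Since $|f|\le\Psi+u$, we have $|K_gf|\le C\cN\Psi+C\cN u$. Thus, for large $\lambda$,
\[
Yu^\pm-A_gu^\pm=A_g\Psi-\lambda\Psi\pm K_gf\le C\cN u .
\]
Pair this with $(u^\pm)_+$ and add the two inequalities. Lemma \ref{chain}, \eqref{plus} and \eqref{N} give $\frac d{dt}\|u\|_2^2\le C\|u\|_2^2$. As $u(0)=0$, we conclude that $u=0$.
\end{proof}

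\section{From $L^2$ to H\"older and gradient estimates}

\subsection{Small perturbations of the Kolmogorov operator}
In this subsection $\|\cdot\|_p$ is the norm of $L^p((0,T)\times\R^6)$. The solution of $Yu-\Delta u=h$ with $u(0)=0$ is given by Kolmogorov's formula
\begin{gather*}
\cG h(t)=\int_0^t\cT_{t-s}h(s)\,ds,\qquad \cT_\tau h(x,v)=(\gamma_\tau*_{x,v}h)(x-\tau v,v),\\
\gamma_\tau(x,v)=\tau^{-6}\gamma_1(\tau^{-3/2}x,\tau^{-1/2}v),
\end{gather*}
where $\gamma_1$ is a nondegenerate centered Gaussian density on $\R^6$. We quote the estimate
\begin{equation}\label{CZ}
\|D^2\cG h\|_p\le C_p\|h\|_p\qquad(1<p<\infty),
\end{equation}
in which $C_p$ does not depend on $T$. For $\Delta\cG h$ this is \cite[Theorem 1.1]{CZ} with $n=j=2$, after reversing $t$ and $x$; see also \cite{BCLP}. The Riesz transforms in $v$ then give the full Hessian.

For a matrix field $E$ that is Lipschitz in $v$, we interpret $E:D^2U$ as $\nabla\cdot(E\nabla U)-(\nabla\cdot E)\cdot\nabla U$.

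\begin{lemma}\label{model}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $2\le p\le16$ and $\frac1q=\frac1p-\frac1{16}$. Let $E$ be symmetric and measurable, with $|E|\le\delta$ and $\nabla E\in L^\infty$. Suppose that $U$ has compact support in $(0,T)\times\R^6$, that $U,\nabla U\in L^2$, and that
\[
YU-\Delta U-E:D^2U=S\in L^p .
\]
Then $\|U\|_q+\|\nabla U\|_q\le C_T\|S\|_p$. If $p=16$ and $U$ vanishes for $|v|>r$, then also
\[
\|U\|_{C^{0,1/3}}\le C_T(1+r)\|S\|_{16}.
\]
\end{lemma}

\begin{proof}
\step{Step 1. Bounds for $\cG$.}
Let $\theta=\frac1p-\frac1q\ge0$. On the kernel of $\cT_\tau$, the derivative $\nabla_v$ acts as $\nabla_v-\tau\nabla_x$ and costs a factor $\tau^{-1/2}$. A difference of step $e$ in $x$ costs $\min(1,|e|\tau^{-3/2})\le|e|^{1/3}\tau^{-1/2}$. So, by Young's inequality, the norms from $L^p(\R^6)$ to $L^q(\R^6)$ satisfy
\[
\|\cT_\tau\|\le C\tau^{-6\theta},\qquad \|\nabla\cT_\tau\|+|e|^{-1/3}\|\mathsf d_e\cT_\tau\|\le C\tau^{-\frac12-6\theta},
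\]
where $\mathsf d_eu=u(\cdot+e,\cdot)-u$. The function $\tau^{-1/2-6\theta}$ lies in $L^{1/(1-\theta)}(0,T)$ when $\theta<\frac1{14}$. Young's inequality in time now gives, for $\theta=0$ and for $\theta=\frac1{16}$,
\begin{equation}\label{G}
\|\cG h\|_q+\|\nabla\cG h\|_q+|e|^{-1/3}\|\mathsf d_e\cG h\|_q\le C_T\|h\|_p .
\end{equation}

\step{Step 2. The Neumann series.}
By \eqref{CZ} and interpolation, we can choose $\delta$ so that $h\mapsto E:D^2\cG h$ has norm at most $\frac12$ on $L^p$ for all $p\in[2,16]$. The function $S$ has compact support, so it lies in $L^2\cap L^p$. Hence there is $h\in L^2\cap L^p$ with
\[
h=S+E:D^2\cG h,\qquad \|h\|_p\le2\|S\|_p .
\]
The difference $Z=U-\cG h$ satisfies $Z,\nabla Z\in L^2$, by \eqref{G} with $\theta=0$. It vanishes at $t=0$ and solves
\[
YZ=\nabla\cdot\big((\Id+E)\nabla Z\big)-(\nabla\cdot E)\cdot\nabla Z .
\]
Lemma \ref{chain} and Gr\"onwall's inequality give $Z=0$. So $U=\cG h$, and \eqref{G} proves the first claim.

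\step{Step 3. Continuity in time.}
Let $p=16$, so that $q=\infty$. By \eqref{G}, $U$ is bounded, Lipschitz in $v$ and $\frac13$-H\"older in $x$. Write
\[
U(t+\tau)-U(t)=\big(\cT_\tau U(t)-U(t)\big)+\int_t^{t+\tau}\cT_{t+\tau-s}h(s)\,ds .
\]
By the regularity just proved, the first term is at most $C_T(|\tau v|^{1/3}+\tau^{1/2})\|h\|_{16}$. By H\"older's inequality, the second is at most $C\tau^{9/16}\|h\|_{16}$. The left side vanishes for $|v|>r$, and the second claim follows.
\end{proof}

\subsection{The estimate up to the boundary}

\begin{proposition}\label{reg}
There is an integer $N$ such that the following holds if $\eps$ is small enough. Let $J'\Subset J$ be bounded open intervals, and let $|g|\le\eps$ on $J\times\cO$. Suppose that $u\in\cW(J)$ solves
\[
Yu=\nabla\cdot(\sigma_G\nabla u)+B\cdot\nabla u+S,
\]
where $|\sigma^{-1/2}B|\le1$ and $|S|\le\Lambda(|u|+\cN u)+|S_0|$. Then, for every $\ell\in\R$,
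\begin{multline*}
\|w^\ell u\|_{C^{0,1/3}(J'\times\cO)}+\|w^\ell\nabla u\|_{L^\infty(J'\times\cO)}\\
\le C\big(\|w^{\ell+N}u\|_{L^2(J\times\cO)}+\|w^{\ell+N}S_0\|_{L^\infty(J\times\cO)}\big).
\end{multline*}
The constant $C$ depends only on $\Omega$, $\Lambda$, $\ell$ and the pair $(J,J')$ up to translation. If the right side is finite for some $\ell$, then $u$ satisfies \eqref{spec} pointwise.
\end{proposition}

By Lemma \ref{lemcoef}, the proposition applies to solutions of \eqref{lin}, with $S_0=0$ and an absolute constant $\Lambda$.

\begin{proof}
For $J_1\subset J$ and $2\le p\le\infty$, set
\[
e_p(\ell,J_1)=\big\|w^\ell(|u|+|\nabla u|)\big\|_{L^p(J_1\times\cO)}+\|w^{\ell+2}S_0\|_{L^\infty(J\times\cO)} .
\]
By \eqref{N}, $\|w^\ell S\|_{L^p(J_1\times\cO)}\le Ce_p(\ell,J_1)$.

\step{Step 1. The gradient in $L^2$.}
Apply Lemma \ref{chain} to $Wu$, where $W=\chi_0(t)\chi(|v|/k)w^{\ell+2}$ and $\chi_0\in C_c^\infty(J)$. We obtain
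\[
\iint W^2\sigma_G\nabla u\cdot\nabla u=\iint\big\{W\partial_tW\,u^2-2Wu\,\sigma_G\nabla W\cdot\nabla u+W^2u(B\cdot\nabla u+S)\big\}.
\]
Absorb the gradient terms by Young's inequality, let $k\to\infty$, and use $\sigma\ge cw^{-3}\Id$. For $J_1\Subset J$ this gives
\begin{equation}\label{cacc}
e_2(\ell,J_1)\le C\big(\|w^{\ell+2}u\|_{L^2(J\times\cO)}+\|w^{\ell+4}S_0\|_{L^\infty(J\times\cO)}\big).
\end{equation}

\step{Step 2. Freezing the coefficients.}
In a chart, Lemma \ref{mirror} gives
\[
Y\bar u=\nabla\cdot(\bA\nabla\bar u)+\mathbb B\cdot\nabla\bar u+\bar S,\qquad \bA=M^{-1}\bar\sigma_GM^{-T},\qquad \mathbb B=M^{-1}\bar B-X .
\]
Here $|\nabla\bA|\le C$ and $|\mathbb B|\le Cw(\xi)^2$.

Let $\bA^0=M^{-1}\sigma(M\xi)M^{-T}$ be the matrix that corresponds to $g=0$. It is continuous across $\{y_3=0\}$, by \eqref{M} and the identity $\sigma(R_xv)=R_x\sigma(v)R_x$. Since $|\nabla\sigma|\le Cw^{-2}$, it is Lipschitz on $\cU\times\R^3$. By Lemma \ref{lemcoef},
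\[
cw(\xi)^{-3}\Id\le\bA^0\le C\,\Id,\qquad -C\eps\bA^0\le\bA-\bA^0\le C\eps\bA^0 .
\]
Fix $(y_0,\xi_0)\in\frac12\cU\times\R^3$. Put $\rho=w(\xi_0)$ and $\bA_0=\bA^0(y_0,\xi_0)$. Let $\cD\subset\R^6$ be the ball with center $(y_0,\xi_0)$ and radius $c_0\rho^{-3}$. If $c_0$ and $\eps$ are small, depending only on $\Omega$, then
\begin{equation}\label{close}
|\bA_0^{-1/2}\bA\bA_0^{-1/2}-\Id|\le\delta\qquad\text{on }J\times\cD .
\end{equation}

\step{Step 3. The local gain.}
Let $J_2\Subset J_1\subset J$, and let $p,q$ be as in Lemma \ref{model}. Take a standard cutoff $\zeta\in C_c^\infty(J_1\times\frac12\cD)$ equal to $1$ on $J_2\times\frac14\cD$. The function $U=\zeta\bar u$ solves $YU-\bA:D^2U=S'$, where
\[
S'=\zeta\big(\bar S+(\mathbb B+\nabla\cdot\bA)\cdot\nabla\bar u\big)+\bar u\,(Y\zeta-\bA:D^2\zeta)-2\bA\nabla\zeta\cdot\nabla\bar u .
\]
Thus $|S'|\le C\rho^6(|\bar u|+|\nabla\bar u|+|\bar S|)$.

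Substitute $(y,\xi)=(\bA_0^{1/2}y',\bA_0^{1/2}\xi')$. This linear map preserves $Y$. Its norm is at most $C$, and the norm of its inverse is at most $C\rho^{3/2}$. Let $E$ be the matrix inside the norm in \eqref{close}, multiplied by a cutoff that is supported in $\cD$ and equals $1$ on $\frac12\cD$. Lemma \ref{model} applies and yields
\begin{equation}\label{local}
\big\||\bar u|+|\nabla\bar u|\big\|_{L^q(J_2\times\frac14\cD)}\le C\rho^{k_1}\big\||\bar u|+|\nabla\bar u|+|\bar S|\big\|_{L^p(J_1\times\cD)},
\end{equation}
with an absolute integer $k_1$. For $p=16$, the right side also bounds $\|\bar u\|_{C^{0,1/3}(J_2\times\frac14\cD)}$.

\step{Step 4. Summation and iteration.}
The set $\frac12\cU\times\{j\le w(\xi)<j+1\}$ is covered by $O(j^{20})$ balls $\frac14\cD$, and $w\circ\Pi$ is comparable to $j$ on each corresponding $\cD$. Sum \eqref{local} over these balls, over $j\ge1$ and over the charts. With $k_2=k_1+22$ the series converges, and we obtain
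\[
e_q(\ell,J_2)\le Ce_p(\ell+k_2,J_1).
\]
Start from \eqref{cacc} and apply this eight times on nested intervals, with $\frac1p=\frac8{16},\frac7{16},\dots,\frac1{16}$. This bounds $e_\infty(\ell,J')$.

The last application also gives the local H\"older bound. Two points of $\cO$ at distance less than $cw^{-4}$ have preimages in a common ball $\frac14\cD$, and the distance between the preimages is larger by a factor at most $Cw$. For all other pairs the $L^\infty$ bound suffices. In both cases only a fixed power of $w$ is lost, and the estimate follows. Finally, the continuity of $\bar u$ across $\{y_3=0\}$ is exactly \eqref{spec}, by \eqref{M}.
\end{proof}

\section{$L^2$ and $L^\infty$ decay estimates}

\subsection{Coercivity on a unit time interval}

\begin{proposition}\label{obs}
Let $\eps$ be small enough and $|g|\le\eps$. Let $f\in\cW(0,1)$ solve \eqref{lin} and satisfy \eqref{cons} at all times. Then, with $C=C(\Omega)$,
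\[
\int_0^1\|f\|_\sigma^2\,dt\le C\big(\|f(0)\|_2^2-\|f(1)\|_2^2\big).
\]
\end{proposition}

\begin{proof}
If not, there are $g_n\to0$ in $L^\infty$ and corresponding solutions $f_n$ with
\[
\int_0^1\|f_n\|_\sigma^2\,dt=1,\qquad \|f_n(0)\|_2^2-\|f_n(1)\|_2^2\le\frac1n .
\]

\step{Step 1. The weak limit.}
Lemma \ref{chain}, Lemma \ref{lemcoef}(b) and \eqref{H} give
\begin{equation}\label{diss}
0\le\int_0^1(Lf_n,f_n)\,dt\le\frac1{2n}+C\|g_n\|_{L^\infty}\to0 .
\end{equation}
Along a subsequence, $f_n\rightharpoonup f$ for the norm $(\int_0^1\|\cdot\|_\sigma^2)^{1/2}$. The quadratic form in \eqref{diss} is continuous for this norm and nonnegative, hence weakly lower semicontinuous. By \eqref{H}, $f=Pf$, and so $Lf=0$. Passing to the limit in the equation, we get $\int_0^1(f,Y\varphi)\,dt=0$ for every test function $\varphi$. Moreover, $f(t)$ satisfies \eqref{cons} for almost every $t$.

\step{Step 2. The limit is zero.}
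Write $f=(\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2)m$. The properties found in Step 1 are preserved by mollification in $t$, so we may assume that $f$ is smooth in $t$. Comparing powers of $v$ in $Yf=0$ gives
\[
\nabla_x\mathsf c=0,\qquad \partial_{x_i}\mathsf b_j+\partial_{x_j}\mathsf b_i=-2\delta_{ij}\partial_t\mathsf c,\qquad \partial_t\mathsf b+\nabla_x\mathsf a=0,\qquad \partial_t\mathsf a=0 .
\]
The first two conditions in \eqref{cons} say that $\int_\Omega(\mathsf a+3\mathsf c)=\int_\Omega(3\mathsf a+15\mathsf c)=0$. So $\int_\Omega\mathsf a=\int_\Omega\mathsf c=0$. Since $\Omega$ is connected, $\mathsf c=0$. Then the symmetric gradient of $\mathsf b(t)$ vanishes, so $\mathsf b(t)$ is a rigid field.

Test the equation with $\varphi(t,x)m(v)$, using a radial cutoff. Since $\partial_t\mathsf a=0$, we get $\int_\Omega\mathsf b(t)\cdot\nabla_x\varphi=0$ for all $\varphi\in C^\infty(\bar\Omega)$. Hence $\mathsf b\cdot n_x=0$ on $\partial\Omega$, that is, $\mathsf b(t)\in\mathcal R$. The last condition in \eqref{cons}, with $\mathsf r=\mathsf b(t)$, gives $\mathsf b=0$. Then $\nabla_x\mathsf a=0$, and so $\mathsf a=0$.

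\step{Step 3. Strong convergence.}
By Lemma \ref{chain} applied to $w^{-1/2}f_n$, and by Lemma \ref{lemcoef},
\[
\Big|\frac d{dt}\|f_n\|_{2,-1/2}^2\Big|\le C\|f_n\|_\sigma^2 .
\]
Also $\|f_n\|_{2,-1/2}\le\|f_n\|_\sigma$. Therefore
\begin{equation}\label{unif}
\sup_n\ \sup_{0\le t\le1}\|f_n(t)\|_{2,-1/2}<\infty .
\end{equation}
By Proposition \ref{reg} with $\ell=-N-\frac12$, the $f_n$ are bounded and equicontinuous on compact subsets of $(0,1)\times\bar\Omega\times\R^3$. By Step 2 they tend to zero uniformly on such sets. The bound \eqref{unif} controls large velocities and the two ends of the time interval, so $\int_0^1\|f_n\|_{2,-1}^2\,dt\to0$. Lemma \ref{gard} with $g=0$ and $\ell=0$ now gives
\[
\nu\le\int_0^1(Lf_n,f_n)\,dt+C\int_0^1\|f_n\|_{2,-1}^2\,dt\to0 ,
\]
which is a contradiction.
\end{proof}

The value of $\eps$ is now fixed.

\subsection{Decay for the linear problem}

\begin{theorem}\label{decay}
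Let $f$ be the solution given by Proposition \ref{exist}, with $f_0$ satisfying \eqref{cons}. For $\ell\ge0$, $0\le s\le t$ and $k\in\mathbb N$,
\begin{align}
\|f(t)\|_{2,\ell}^2+\int_s^t\|f\|_{\sigma,\ell}^2\,d\tau&\le C_\ell\|f(s)\|_{2,\ell}^2,\label{d1}\\
\|f(t)\|_{2,\ell}&\le C_{\ell,k}(1+t/k)^{-k/2}\|f_0\|_{2,\ell+k/2},\label{d2}\\
\|f(t)\|_{\infty,\ell}&\le C_{\ell,k}(1+t)^{-k}\|f_0\|_{\infty,\ell+k+N+2}.\label{d3}
\end{align}
Estimate \eqref{d3} also holds for $k=0$. The constants do not depend on $g$.
\end{theorem}

\begin{proof}
Summing Proposition \ref{obs} over the intervals $(s+j,s+j+1)$ gives
\[
\int_s^\infty\|f\|_{2,-1}^2\,d\tau\le\int_s^\infty\|f\|_\sigma^2\,d\tau\le C\|f(s)\|_2^2 .
\]
Apply Lemma \ref{chain} to $Wf$, with $W$ as in Lemma \ref{gard}, and integrate over $(s,t)$. The error term in Lemma \ref{gard} has just been bounded. Letting $W$ increase to $w^\ell$, we obtain \eqref{d1}.

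Since $\|f\|_{2,\ell}\le\|f\|_{\sigma,\ell+1/2}$, two applications of \eqref{d1} give
\[
(t-s)\|f(t)\|_{2,\ell}^2\le C\int_s^t\|f\|_{2,\ell}^2\,d\tau\le C\|f(s)\|_{2,\ell+1/2}^2 .
\]
Together with \eqref{d1}, this shows that $\|f(t)\|_{2,\ell}\le C(1+t-s)^{-1/2}\|f(s)\|_{2,\ell+1/2}$. Using it on $k$ consecutive intervals of length $t/k$ proves \eqref{d2}.

For $t\le2$, estimate \eqref{d3} follows from Lemma \ref{max}(b) with the weight $\ell+2$. For $t\ge2$, use Proposition \ref{reg} on $J=(t-1,t+1)$, and then \eqref{d2} with $2k$ in place of $k$ (or \eqref{d1} if $k=0$):
\[
\|f(t)\|_{\infty,\ell}\le C\sup_{\tau\in J}\|f(\tau)\|_{2,\ell+N}\le C(1+t)^{-k}\|f_0\|_{2,\ell+N+k}.
\]
Finally, $\|f_0\|_{2,\ell'}\le C\|f_0\|_{\infty,\ell'+2}$ for every $\ell'$.
\end{proof}

\section{Proof of Theorem \ref{main}: global well-posedness}

Set $\vartheta'=N+7$. The hypotheses imply $f_0\in V$. Let
\[
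\mathcal B=\{g:\ \|g\|_{L^\infty((0,\infty)\times\cO)}\le\eps\}.
\]
For $g\in\mathcal B$, let $\Phi(g)$ be the solution of \eqref{lin} with datum $f_0$. By \eqref{d3} with $\ell=2$ and $k=0$, we can choose $\eps_0\le\eps$ so that
\begin{equation}\label{half}
\sup_{t\ge0}\|\Phi(g)(t)\|_{\infty,2}\le\eps/2\qquad\text{for all }g\in\mathcal B .
\end{equation}
In particular, $\Phi$ maps $\mathcal B$ into itself.

\step{Step 1. Regularity up to $t=0$.}
Let $g\in\mathcal B$ and $f=\Phi(g)$. Extend both $f$ and $g$ by $f_0$ for $t<0$. The extended $g$ may jump at $t=0$, but it is still bounded by $\eps$. By \eqref{f0t} and the remark after \eqref{pair}, the extended $f$ lies in $\cW(J)$ for every bounded $J$, and
\[
Yf=\nabla\cdot(\sigma_G\nabla f)+b_g\cdot\nabla f+S,\qquad
S=\begin{cases}(c_m+c_g)f+K_gf,&t>0,\\ -f_{0t},&t<0.\end{cases}
\]
Apply Proposition \ref{reg} with $S_0=f_{0t}$, $\ell=5$, $J=(t-2,t+2)$ and $J'=(t-1,t+1)$, for each $t\ge0$. By \eqref{d1}, $\sup_t\|f(t)\|_{2,N+5}\le C\|f_0\|_{\infty,\vartheta'}$. Hence
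\begin{equation}\label{grad}
\|w^5f\|_{C^{0,1/3}((0,\infty)\times\cO)}+\|w^5\nabla f\|_{L^\infty((0,\infty)\times\cO)}\le C\Theta,
\end{equation}
where $\Theta=\|f_{0t}\|_{\infty,\vartheta'}+\|f_0\|_{\infty,\vartheta'}$. The constant does not depend on $g$, and $\Theta$ need not be small.

\step{Step 2. Existence.}
Let $f=\Phi(g)$. Suppose that on some time interval $\tilde f\in\cW$ solves \eqref{lin} with $\tilde g$ in place of $g$, and that $|\tilde g|\le\eps$ there. The difference $u=\tilde f-f$ satisfies
\[
Yu=A_{\tilde g}u+K_{\tilde g}u+(I-P)\Gamma(\tilde g-g,f).
\]
By Lemma \ref{lemcoef}(d) and \eqref{grad}, the pairing of the last term with $u$ is at most $C\Theta\|\tilde g-g\|_{2,-2}\|u\|_\sigma$. So Lemmas \ref{chain} and \ref{gard} give
\begin{equation}\label{diff}
\frac d{dt}\|u\|_2^2\le C_1\|u\|_2^2+C_1\Theta^2\|\tilde g-g\|_{2,-2}^2 .
\end{equation}
The set $\mathcal B$ is complete for the metric
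\[
d(g,\tilde g)^2=\int_0^\infty e^{-\lambda t}\|g-\tilde g\|_{2,-2}^2\,dt,\qquad \lambda=C_1(1+4\Theta^2).
\]
Take $\tilde f=\Phi(\tilde g)$, so that $u(0)=0$. Multiplying \eqref{diff} by $e^{-\lambda t}$ and integrating, we find
\[
d(\Phi(g),\Phi(\tilde g))\le\tfrac12\,d(g,\tilde g).
\]
Let $f$ be the fixed point of $\Phi$. Since $P\Gamma(f,f)=0$, it solves \eqref{nonlin}, and $\sigma_{\mu+mf}\ge\frac12\sigma$. So $f$ is a global weak solution. Theorem \ref{decay} and \eqref{grad} give all the estimates of Theorem \ref{main}, and Proposition \ref{reg} gives the pointwise boundary condition.

\step{Step 3. Positivity.}
Since $\Gamma(m,m)=0$, the function $u=-(m+f)$ solves $Yu=A_fu$. If $\mu+mf_0\ge0$, then $u(0)\le0$. Lemma \ref{max}(a) gives $u\le0$, that is, $\mu+mf\ge0$.

\step{Step 4. Uniqueness.}
Let $\tilde f$ be any global weak solution. It solves \eqref{lin} with $g=\tilde f$, by Lemma \ref{lemcoef}(c). Suppose that $\tilde f\ne f$. Both functions are continuous with values in $L^2$, so there is a largest $t_0\ge0$ such that they agree on $[0,t_0]$. By \eqref{half}, $\|\tilde f(t_0)\|_{\infty,2}\le\eps/2$.

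The function $\tilde f$ is bounded on $(t_0,t_0+1)\times\cO$, and $\sigma_{\mu+m\tilde f}\ge0$. So Lemma \ref{max}(b) gives $|\tilde f|\le\eps$ on some interval $[t_0,t_0+\tau]$ with $\tau>0$. On this interval \eqref{diff} holds with $\tilde g-g=\tilde f-f=u$, and $u(t_0)=0$. Gr\"onwall's inequality gives $u=0$ there, contrary to the choice of $t_0$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
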